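\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Q}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pw}{\mathscr P}
\newcommand{\hs}{\mathscr H}
\newcommand{\X}{\mathscr X}
\newcommand{\rad}{\mathscr R}
\newcommand{\fan}{\mathbf F}
\newcommand{\inv}{\mathbf I}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\st}{\,:\,}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}
\numberwithin{equation}{section}

\begin{document}
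\title[Laplace transforms and duality]{Laplace transforms and duality\\ for arbitrary convex domains in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Paley--Wiener theorem for every bounded convex domain in $\C^n$: the Laplace and Fantappi\`e transforms identify the dual of an affinely invariant weighted Bergman space with explicit Bergman spaces, with constants independent of the domain. For boundaries of finite type the same holds for the classical Bergman and Hardy spaces. For general convex domains in dimension $n\ge2$ the weight cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded convex domain in $\C^n$, and let $\Omega^*\subset\CP^{n*}$ be the set of complex hyperplanes that miss $\bar\Omega$. A linear functional on the holomorphic functions in $\Omega$ can be tested on exponentials, which gives its {\em Laplace transform}. It can also be tested on negative powers of affine functions, which gives its {\em Fantappi\`e transform} on $\Omega^*$. Classical theorems of P\'olya, Ehrenpreis, Martineau and A\u{\i}zenberg describe these transforms for analytic functionals (see [APS]). The Paley--Wiener problem asks for such a description, with equivalence of norms, for functionals on a Bergman or Hardy space.

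In dimension one the problem is solved for all convex domains ([LuYu], [IsYu]). In higher dimension it has been solved for strongly convex domains ([Lin], [Cha2]) and for certain Reinhardt domains in $\C^2$ [Cha1]. Barrett's theorem [Bar] points to the difficulty in going further. It says that the efficiency of the natural pairing between Hardy spaces on dual hypersurfaces is the reciprocal of the norm of the Leray transform. On quadrics in $\C^2$ this norm is $\varphi^{-1/4}$, where $\varphi\in(0,1]$ is Barrett's scalar invariant [BaEd]. For a convex domain with real-analytic boundary the Leray transform can be unbounded [LaSt].

In this paper we show that duality nevertheless holds on {\em every} bounded convex domain, with an efficiency that depends only on the dimension. The norms are built from volumes of caps of $\Omega$. They contain a factor $\kappa$, defined without any smoothness, that plays the part of $\varphi^{-1/2}$. On an arbitrary domain we use a weight, the volume of the Macbeath region, and we show that some weight is necessary. On domains of finite type, including the example of [LaSt], no weight is needed and Hardy spaces are allowed.

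Notation is fixed in \S\ref{S:caps}, the planar theory is recalled in \S\ref{S:one}, and the results are stated in \S\ref{S:main}. The convex geometry is developed in \S\ref{S:geom}. In \S\ref{S:local} we prove the local Fourier estimate that produces the factor $\kappa$. It is used once in \S\ref{S:lap} to bound the Laplace transform and once in \S\ref{S:inv} to bound an explicit inverse. Hardy spaces and the dual domain are treated in \S\ref{S:dual}, and \S\ref{S:ex} contains the counterexample.

\section{Caps}\label{S:caps}

Write $\la z,\zeta\ra=\sum z_j\zeta_j$ and $z\cdot\zeta=\Re\la z,\zeta\ra$. Lebesgue measure is denoted by $dV$, and the volume of a set $K$ by $|K|$. Polar sets $K^\circ$ are taken with respect to $z\cdot\zeta$. For $z\in\Omega$ and $\zeta\in\C^n$ put
\[
h(\zeta)=\sup_{z\in\Omega}z\cdot\zeta,\qquad D(z,\zeta)=h(\zeta)-z\cdot\zeta,\qquad
\Omega_\zeta=\{z\in\Omega\st D(z,\zeta)<1\}.
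\]
Thus $\Omega_\zeta$ is the {\em cap} of width $1/|\zeta|$ in the direction determined by $\zeta$. Using the Minkowski sum we define
\[
\kappa(\zeta)=\frac{|\Omega_\zeta+i\Omega_\zeta|}{|\Omega_\zeta|}\ge1 .
\]
Contracting towards a boundary point where $D=0$ shows that
\begin{equation}\label{E:homo}
\Omega_{\zeta/t}\subset\Omega_\zeta,\quad\text{and $\Omega_{\zeta/t}$ contains a translate of $t\Omega_\zeta$}\qquad(0<t\le1).
\end{equation}

Let $\delta(z)$ be the distance from $z$ to $\partial\Omega$. The {\em Macbeath region} at $z$ and its volume are
\[
M_z=\{X\in\C^n\st z\pm X\in\Omega\},\qquad v(z)=|M_z|.
\]
The functions $\delta$ and $v^{1/2n}$ are concave, the second by the Brunn--Minkowski inequality. Complex affine maps multiply $v$ by a constant. We have $D(z,\zeta)\ge\delta(z)|\zeta|$. Also $X\cdot\zeta\le D(z,\zeta)$ for $X\in M_z$, and $|M_z||M_z^\circ|\lesssim1$ by John's theorem, so that
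\begin{equation}\label{E:polar}
|\{\zeta\st D(z,\zeta)\le t\}|\lesssim t^{2n}/v(z).
\end{equation}
The constants in $\lesssim$ and $\approx$ depend only on $n$ and on fixed exponents. We write $\lesssim_\Omega$ and $\approx_\Omega$ when they may depend on the domain.

We say that $\Omega$ has the {\em engulfing property} if there is $q\ge1$ such that
\[
|\zeta|=|\zeta'|\ \text{ and }\ \Omega_\zeta\cap\Omega_{\zeta'}\ne\emptyset\quad\text{imply}\quad\Omega_{\zeta'}\subset\Omega_{\zeta/q}.
\]
This holds when $\partial\Omega$ is smooth and of {\em finite type}, meaning that no real line is tangent to infinite order. Indeed, Bruna, Nagel and Wainger [BNW] prove the same implication for the caps on $\partial\Omega$. A solid cap lies in the convex hull of its boundary cap, and two solid caps that meet also meet on $\partial\Omega$. In particular the property holds whenever $\partial\Omega$ is real-analytic.

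For a weight $w$, the Bergman space $A^2(\Omega,w)$ consists of the holomorphic functions in $L^2(\Omega,w\,dV)$. The Hardy space $\hs(\Omega)$ is the closure of the holomorphic polynomials in $L^2$ of surface area on $\partial\Omega$. The Laplace transform of a bounded linear functional $\ell$ on one of these spaces is the entire function
\[
\hat\ell(\zeta)=\ell(e_\zeta),\qquad e_\zeta(z)=e^{\la z,\zeta\ra}.
\]
For a positive function $\rho$ on $\C^n$, let $\pw(\rho)$ be the space of entire functions $G$ with
\[
\|G\|_\rho^2=\int_{\C^n}|G|^2e^{-2h}\rho\,dV<\infty .
\]

\section{Dimension one}\label{S:one}

Let $\Omega\subset\C$ be bounded and convex, and let $K(\zeta)=\|e_\zeta\|^2$, the norm being taken in $\hs(\Omega)$ or in $A^2(\Omega)$. By theorems of Lutsenko and Yulmukhametov [LuYu] and of Isaev and Yulmukhametov [IsYu], respectively, the Laplace transforms of bounded functionals are exactly the entire functions with
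\begin{equation}\label{E:one}
\int_\C|G|^2\,\frac{dd^ch}{K}<\infty ,
\end{equation}
and the norms are equivalent.

Chatterjee ([Cha1], [Cha2]) has shown that the direct analogues of \eqref{E:one} fail for some convex domains in higher dimension. Theorem \ref{T:no} below shows that for the Bergman space no other measure can repair this.

\section{Statement of main results}\label{S:main}

\begin{Thm}\label{T:all}
Let $\Omega\subset\C^n$ be any bounded convex domain and let $s\ge1$. The Laplace transform is an isomorphism from the dual of $A^2(\Omega,v^s)$ onto $\pw(\kappa|\Omega_\zeta|^{-s})$. Moreover
\[
\|\ell\|^2\approx\int_{\C^n}|\hat\ell(\zeta)|^2\,e^{-2h(\zeta)}\,
\frac{|\Omega_\zeta+i\Omega_\zeta|}{|\Omega_\zeta|^{1+s}}\,dV(\zeta),
\]
with constants depending only on $n$ and $s$.
\end{Thm}

\begin{Thm}\label{T:ft}
Let $\Omega\subset\C^n$ be a bounded convex domain with the engulfing property, for example a smooth one of finite type. Put $\rho_\alpha=\kappa\,(1+|\zeta|)^\alpha$.
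\begin{enumerate}
\item[(a)] For $\alpha\ge0$ the Laplace transform is an isomorphism from the dual of $A^2(\Omega,\delta^\alpha)$ onto $\pw(\rho_\alpha)$. In particular the dual of $A^2(\Omega)$ is $\pw(\kappa)$.
\item[(b)] If $\partial\Omega$ is $C^2$, the Laplace transform is an isomorphism from the dual of $\hs(\Omega)$ onto $\pw(\rho_{-1})$.
\end{enumerate}
\end{Thm}

For a strongly convex domain $\kappa\approx_\Omega(1+|\zeta|)^{1/2}$, and Theorem \ref{T:ft} reduces to the Paley--Wiener theorems of [Lin] and [Cha2]. It also applies to $\{x_1^2+y_1^4+|z_2-i|^2<1\}$, where the Leray transform is unbounded [LaSt].

Let $(\X,\rho)$ denote any of the spaces in Theorems \ref{T:all} and \ref{T:ft}, together with the corresponding weight on $\C^n$. A holomorphic section of $\mathscr O(-k)$ over $\Omega^*$ is a holomorphic function $F(\lam,\zeta)$, homogeneous of degree $-k$, defined where $\lam\ne\la z,\zeta\ra$ for all $z\in\bar\Omega$. By convexity each point of $\Omega^*$ has homogeneous coordinates of the form $(h(\zeta)+1+i\sigma,\zeta)$ with $\sigma\in\R$. So
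\[
\|F\|_*^2=\int_{\C^n}\int_\R|F(h(\zeta)+1+i\sigma,\zeta)|^2\,d\sigma\;\rho(\zeta)\,dV(\zeta)
\]
defines a weighted Bergman space $\X_*$ of such sections. The Fantappi\`e transform of $\ell$ is the section $\fan\ell(\lam,\zeta)=\ell\big((\lam-\la\,\cdot\,,\zeta\ra)^{-k}\big)$.

\begin{Thm}\label{T:fan}
Let $k$ be an integer. Assume $k\ge n(2+s)+1$ in the setting of Theorem \ref{T:all}, $k\ge2n+1+\alpha/2$ in that of Theorem \ref{T:ft}(a), and $k\ge2n+1$ in that of Theorem \ref{T:ft}(b). Then $\fan$ is an isomorphism from the dual of $\X$ onto $\X_*$. Equivalently, $\la\la f,\fan\ell\ra\ra=\ell(f)$ defines a bounded duality pairing between $\X$ and $\X_*$.

In the setting of Theorem \ref{T:all}, the norm of the pairing and its efficiency
\[
\inf_{\|f\|=1}\ \sup_{\|F\|_*\le1}\ |\la\la f,F\ra\ra|
\]
lie between positive constants depending only on $n$, $s$ and $k$.
\end{Thm}

\begin{Cor}\label{C:frame}
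Each of the spaces $\X$ has a frame of normalized exponentials.
\end{Cor}

\begin{Thm}\label{T:no}
Let $n\ge2$ and $0\le s<\frac{n-1}{n+1}$, and let
\[
\Omega=\{x+iy\in\C^n\st|x_1|+\dots+|x_{n-1}|+|y|<x_n<1\}.
\]
There is no positive Borel measure $\mu$ on $\C^n$ such that $\|\ell\|^2$ is comparable to $\int|\hat\ell|^2d\mu$ on the dual of $A^2(\Omega,v^s)$. In particular $A^2(\Omega)$ has no frame of exponentials.
\end{Thm}

Thus the weight in Theorem \ref{T:all} cannot be dropped in any dimension $n\ge2$, and $s=1$ is the smallest exponent that works in all dimensions.

\section{Affine geometry of caps}\label{S:geom}

\subsection{Ellipsoids}
Identify the $z$-space and the $\zeta$-space with $\R^{2n}$ in such a way that $z\cdot\zeta$ is the standard inner product. The gradient and Hessian of
\[
\Lambda(\zeta)=\log\int_\Omega e^{z\cdot\zeta}\,dV(z)
\]
are the mean and covariance of the probability density on $\Omega$ proportional to $e^{z\cdot\zeta}$. (The use of $\Lambda$ to study a convex body is standard; see [Kla], [BuEl].) Denote the mean by $m(\zeta)$. Write the covariance as $T(\zeta)\,{}^tT(\zeta)$ with $T(\zeta)$ lower triangular and positive on the diagonal. Let $E(\zeta)$ be the image of the unit ball under $T(\zeta)$.

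\begin{Lem}\label{L:ell}
There are $c_1,C_1>0$ depending only on $n$ such that the following hold, with $m=m(\zeta)$, $T=T(\zeta)$ and $E=E(\zeta)$.
\begin{enumerate}
\item[(a)] $m+c_1E\subset\Omega$, and $D(\cdot,\zeta)\le C_1$ on this set.
\item[(b)] $|T^{-1}(z-m)|\le C_1(1+D(z,\zeta))$ for all $z\in\Omega$.
\item[(c)] $\Omega_\zeta$ lies between translates of two fixed multiples of $E$. Hence $|\Omega_\zeta|\approx|E|$ and
$\kappa(\zeta)\approx|E+iE|/|E|\approx|E|/|E\cap iE|$.
\item[(d)] $v(z)\lesssim(1+D(z,\zeta))^{2n}|E|$ on $\Omega$, and $v\approx|E|$ on $m+\frac12c_1E$.
\item[(e)] $E$ contains a ball of radius $\gtrsim_\Omega(1+|\zeta|)^{-1}$, and $\delta\approx_\Omega(1+|\zeta|)^{-1}$ on $m+\frac12c_1E$.
\end{enumerate}
\end{Lem}

\begin{proof}
In the variable $u=T^{-1}(z-m)$ our density $p(u)$ is log-concave, with mean zero and identity covariance. Such a density is bounded above, and bounded below on a fixed ball about $0$, by dimensional constants [LoVe, Theorem 5.14]. Log-concavity and $\int p=1$ then give
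\begin{equation}\label{E:tail}
p(u)\lesssim e^{-c|u|}
\end{equation}
with $c=c(n)>0$. On $\Omega$ we have $p=(\sup p)e^{-D}$, and $\sup p\approx1$. This gives (a) and (b).

Part (c) follows from (a), (b) and \eqref{E:homo}. Its last relation is seen by diagonalizing the ellipsoids $E$ and $iE$ simultaneously.

If $X\in M_z$ then $D(z\pm X,\zeta)\le2D(z,\zeta)$. So (b) gives the upper bound in (d), and (a) gives the lower bound.

By \eqref{E:homo}, $\Omega_\zeta$ contains a translate of $(1+|\zeta|\operatorname{diam}\Omega)^{-1}\Omega$. With (a), (c) and $\delta|\zeta|\le D$ this gives (e).
\end{proof}

\subsection{Cells}
Given $\zeta_0$, we use the subscript $0$ for values at $\zeta_0$, and we introduce {\em normalized coordinates}
\[
u=T_0^{-1}(z-m_0),\qquad\tau={}^tT_0(\zeta-\zeta_0).
\]
Then $u\cdot\tau=(z-m_0)\cdot(\zeta-\zeta_0)$. The {\em cell} $B_0$ is the set $\{|\tau|<c_0\}=\zeta_0+c_0\operatorname{int}E_0^\circ$. Here $c_0=c_0(n)$ is so small that $8c_0\le c_1$, $4c_0C_1\le1$, and the next lemma holds.

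\begin{Lem}\label{L:cell}
On $B_0$ the functions $T_0^{-1}(m(\zeta)-m_0)$ and $(T_0^{-1}T(\zeta))^{\pm1}$ have $\tau$-derivatives of each order bounded by constants depending only on $n$ and the order. Moreover, for $\zeta\in B_0$,
\[
\tfrac12E_0\subset E(\zeta)\subset2E_0,\qquad m(\zeta)\in m_0+2c_0E_0,\qquad0\le h(\zeta)-m_0\cdot\zeta\le C_1 .
\]
\end{Lem}

\begin{proof}
Up to an affine function, $\Lambda$ equals $\log\int e^{u\cdot\tau}p(u)\,du$. The integral is at least $1$ by Jensen's inequality. By \eqref{E:tail} all derivatives of its logarithm are bounded for $|\tau|\le c/2$. The gradient of the logarithm is $T_0^{-1}(m(\zeta)-m_0)$. Its Hessian is the identity at $\tau=0$ and has triangular factor $T_0^{-1}T(\zeta)$. The triangular factor depends smoothly on a matrix near the identity, so all claims but the last follow for small $c_0$. The last follows from Lemma \ref{L:ell}(a), since $m_0\in m(\zeta)+4c_0E(\zeta)$.
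\end{proof}

In particular $|\Omega_\zeta|$ and $\kappa$ vary by bounded factors on a cell. So does $1+|\zeta|$, with constants depending on $\Omega$, by Lemma \ref{L:ell}(e).

Fix a smooth function $\psi(\tau)\ge0$ with compact support in $\{|\tau|<c_0\}$ that equals $1$ for $|\tau|\le c_0/2$. Let $\psi_0(\zeta)=\psi(\tau)$. For given $\zeta$, every $\zeta_0\in\zeta+\frac14c_0E(\zeta)^\circ$ has $\psi_0(\zeta)=1$ and $|E_0|\approx|E(\zeta)|$. These $\zeta_0$ fill a set of volume $\approx1/|E(\zeta)|$. Hence for measurable $\Phi\ge0$,
\begin{equation}\label{E:avg}
\int\Phi\,dV\lesssim\int\Big(\int\psi_0^2\,\Phi\,dV\Big)\,|E_0|\,dV(\zeta_0).
\end{equation}

\begin{Remark}
Choose complex coordinates in which the Hessian of $\Lambda$ at $\zeta_0$ is the form $\sum\alpha_j|\eta_j|^2+\Re\sum\beta_j\eta_j^2$ with $0\le\beta_j<\alpha_j$. Then $E_0$ has semi-axes $(\alpha_j\pm\beta_j)^{1/2}$, and so
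\[
\kappa(\zeta_0)\approx\prod_j(1-\beta_j^2/\alpha_j^2)^{-1/2}.
\]
The right side is $\varphi^{-1/2}$ for the hypersurface $\Im\zeta_{n+1}=\Lambda(\zeta)$ in $\C^{n+1}$, where $\varphi$ is the invariant of [Bar, \S5].
\end{Remark}

\subsection{Counting caps}

\begin{Lem}\label{L:count}
Let $z\in\Omega$.
\begin{enumerate}
\item[(a)] For $s\ge1$ we have $\int e^{-D(z,\zeta)}|\Omega_\zeta|^{1-s}\,dV(\zeta)\lesssim v(z)^{-s}$.
\item[(b)] If $\Omega$ has the engulfing property and $\gamma>0$, then
\[
\int e^{-D(z,\zeta)}|\Omega_\zeta|(1+|\zeta|)^\gamma\,dV(\zeta)\lesssim_\Omega\delta(z)^{-\gamma}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma \ref{L:ell}(d), $|\Omega_\zeta|^{1-s}\lesssim v(z)^{1-s}(1+D)^{2n(s-1)}$. So (a) follows from \eqref{E:polar}.

For (b), fix $R\ge1$ and an integer $j\ge0$, and let
\[
S=\{\zeta\st R\le|\zeta|\le2R,\ D(z,\zeta)<2^j\}.
\]
For $\zeta\in S$ put $\zeta^\flat=2^{-j}R\zeta/|\zeta|$. The caps $\Omega_{\zeta^\flat}$ have the same width and all contain $z$. If $S\neq\emptyset$, fix one of them and call it $K$. By engulfing and \eqref{E:homo},
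\[
|\Omega_\zeta|\le|\Omega_{\zeta^\flat}|\le q^{2n}|K|\quad\text{and}\quad K\subset\Omega_{\zeta^\flat/q}\qquad(\zeta\in S).
\]
By Lemma \ref{L:ell}(c) there is $z_1\in K$ with $v(z_1)\gtrsim|K|$. The inclusion gives $D(z_1,\zeta)\le2^{j+1}q$ on $S$. So $|S|\lesssim_\Omega2^{2nj}/|K|$ by \eqref{E:polar}, and therefore $\int_S|\Omega_\zeta|\,dV\lesssim_\Omega2^{2nj}$. Summing over $j$ we get
\[
\int_{R\le|\zeta|\le2R}e^{-D(z,\zeta)/2}\,|\Omega_\zeta|\,dV(\zeta)\lesssim_\Omega1 .
\]
Since $D\ge\delta(z)|\zeta|$, the integral in (b) is $\lesssim_\Omega1+\sum_{l\ge0}2^{l\gamma}e^{-2^l\delta(z)/2}\lesssim_\Omega\delta(z)^{-\gamma}$.
\end{proof}

\section{The local estimate}\label{S:local}

The real part of $\la z,\zeta\ra$ pairs $E_0$ with $E_0^\circ$, but the imaginary part pairs $E_0$ with $iE_0^\circ$. When $\kappa$ is large, $e^{\la z,\zeta\ra}$ therefore oscillates strongly on $(m_0+E_0)\times B_0$. The next result measures the gain. Let $L=2n+1$.

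\begin{Prop}\label{P:local}
Fix $\zeta_0$. Let $b(z,\zeta)$ be measurable in $z\in\Omega$ and smooth in $\zeta$, with compact $\zeta$-support in $B_0$. Suppose that for some bounded function $\beta$,
\[
|\partial_\tau^\nu b|\le\beta(z)(1+|u|)^{-L}\qquad(|\nu|\le L).
\]
For $g\in L^1(\Omega)$ put $Ug(\zeta)=\int_\Omega g(z)e^{\pm i\Im\la z,\zeta\ra}b(z,\zeta)\,dV(z)$. Then
\begin{align}
\int|Ug|^2\,dV&\lesssim\kappa_0^{-1}\int_\Omega|g|^2\beta^2\,dV,\label{E:loc1}\\
\int|Ug|^2\,dV&\lesssim_\Omega\kappa_0^{-1}(1+|\zeta_0|)^{1/2}\int_\Omega|g|^2\beta^2\delta^{1/2}\,dV.\label{E:loc2}
\end{align}
\end{Prop}

\begin{proof}
The left side is $\iint g(z)\bar{g(z')}N(z,z')\,dV(z)\,dV(z')$, where
\[
N(z,z')=\int e^{\pm i\Im\la z-z',\zeta\ra}\,b(z,\zeta)\,\bar{b(z',\zeta)}\,dV(\zeta).
\]
Put $\|X\|=|T_0^{-1}X|$. Since $\Im\la X,\zeta\ra=(-iX)\cdot\zeta$, the phase is an affine function of $\tau$ whose gradient has length $\|i(z-z')\|$. Integrating by parts $L$ times gives
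\[
|N(z,z')|\lesssim|E_0|^{-1}\beta(z)\beta(z')\,(1+|u|)^{-L}(1+|u'|)^{-L}(1+\|i(z-z')\|)^{-L}.
\]
Now $(1+|u|)(1+|u'|)\ge1+\|z-z'\|$. Hence
\[
|N(z,z')|\lesssim|E_0|^{-1}\beta(z)\beta(z')\Psi(z-z'),\qquad\Psi(X)=(1+\|X\|+\|iX\|)^{-L}.
\]
We have $\int\Psi\,dV\approx|E_0\cap iE_0|\approx|E_0|/\kappa_0$, so Young's inequality gives \eqref{E:loc1}.

By Lemma \ref{L:ell}(e), $\Psi$ varies by a bounded factor on euclidean balls of some radius $r\approx_\Omega(1+|\zeta_0|)^{-1}$. Since $\Omega$ is convex, the average of $\delta^{-1/2}1_\Omega$ over any such ball is $\lesssim r^{-1/2}$. Therefore
\[
\int_\Omega\Psi(z-z')\,\delta(z')^{-1/2}\,dV(z')\lesssim_\Omega(1+|\zeta_0|)^{1/2}\,|E_0|/\kappa_0 .
\]
Schur's test with the function $\delta^{-1/2}$ now gives \eqref{E:loc2}.
\end{proof}

\section{The Laplace transform}\label{S:lap}

We prove Theorems \ref{T:all} and \ref{T:ft}(a) together. In the two cases put
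\[
w=v^s,\quad\tilde w=|\Omega_\zeta|^s\qquad\text{or}\qquad w=\delta^\alpha,\quad\tilde w=(1+|\zeta|)^{-\alpha},
\]
so that $\rho=\kappa/\tilde w$. In this section and the next, constants may depend on $\Omega$ in the second case. By Lemma \ref{L:ell}(d) and (e),
\begin{equation}\label{E:w}
w\approx\tilde w_0\quad\text{on }m_0+4c_0E_0 .
\end{equation}

\begin{Prop}\label{P:upper}
Under the hypotheses of Theorem \ref{T:all} or Theorem \ref{T:ft}(a), the Laplace transform is injective on the dual of $A^2(\Omega,w)$, and $\|\hat\ell\|_\rho\lesssim\|\ell\|$.
\end{Prop}

\begin{proof}
Write $\ell(f)=\int_\Omega fg\,dV$ with $\int|g|^2w^{-1}dV=\|\ell\|^2$. Since $w$ is bounded, $g\in L^1(\Omega)$. Fix $\zeta_0$ and take
\[
b(z,\zeta)=\psi_0(\zeta)\,e^{(z-m_0)\cdot\zeta}.
\]
Since $m_0\cdot\zeta\le h(\zeta)$, we have $\psi_0|\hat\ell|e^{-h}\le|Ug|$. Write $D=D(z,\zeta_0)$. By Lemma \ref{L:ell}(a) and (b), on $B_0$,
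\[
(z-m_0)\cdot\zeta=D(m_0,\zeta_0)-D+u\cdot\tau\le C_1-D+\tfrac14(1+D).
\]
Each $\tau$-derivative of $b$ costs at most a factor $\lesssim1+|u|\lesssim1+D$. So Proposition \ref{P:local} applies with $\beta\approx e^{-D/2}$.

We insert \eqref{E:loc1} in \eqref{E:avg}. The factor $\kappa_0^{-1}$ cancels the factor $\kappa$ in $\rho$, and we obtain
\[
\|\hat\ell\|_\rho^2\lesssim\int_\Omega|g(z)|^2\int e^{-D(z,\zeta_0)}\,\frac{|\Omega_{\zeta_0}|}{\tilde w_0}\,dV(\zeta_0)\,dV(z).
\]
For $w=v^s$ the inner integral is $\lesssim1/w(z)$ by Lemma \ref{L:count}(a). For $w=\delta^\alpha$ we use \eqref{E:loc2} instead. This inserts the factor $\delta(z)^{1/2}(1+|\zeta_0|)^{1/2}$, and Lemma \ref{L:count}(b) with $\gamma=\alpha+\frac12$ again gives the bound $1/w(z)$.

If $\hat\ell=0$ then $\ell$ annihilates the polynomials, so it remains to see that they are dense. We may assume $0\in\Omega$. A positive power of $w$ is concave, so $w(z)\lesssim w(rz)$ for $\frac12\le r<1$. Hence for $f\in A^2(\Omega,w)$ the dilates $f(rz)$ are bounded in norm and converge weakly to $f$ as $r\to1$. Each dilate is holomorphic near the convex set $\bar\Omega$, so it is a uniform limit of polynomials there.
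\end{proof}

\section{The inversion operator}\label{S:inv}

The holomorphic form $G(\zeta)e^{-\la z,\zeta-\zeta'\ra}\,dz\wedge d\zeta$ of top degree on $\C^{2n}$ is closed, and its integral over a suitable graph $z=Z(\zeta)$ reproduces $G(\zeta')$. Formulas of this kind are due to Berndtsson and Andersson ([BeAn]; see also [Ber]). The pairing of [Bar] is likewise an integral of a closed form over a single graph. We average over a family of graphs filling the ellipsoids $E(\zeta)$, which makes Proposition \ref{P:local} available.

For $t\in\R^{2n}$ with $|t|\le c_0$ put
\[
Z_t(\zeta)=m(\zeta)+T(\zeta)t\in\Omega,\qquad J(t,\zeta)=\Big(\frac{\partial Z_{t,j}}{\partial\bar\zeta_k}\Big)_{j,k=1}^n .
\]
Fix a smooth function $\chi\ge0$ with compact support in $\{|t|<c_0\}$ and $\int\chi=1$. For $0\le\eps\le1$ and $\zeta'\in\C^n$ define
\[
\Theta_\eps(z,\zeta)=\frac{\chi(t)}{\pi^n\det T(\zeta)}\,e^{-\eps|\zeta-\zeta'|^2}\det\big(\eps I+J(t,\zeta)\big),\qquad t=T(\zeta)^{-1}(z-m(\zeta)),
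\]
and
\[
\inv_\eps G(z)=\int G(\zeta)\,e^{-\la z,\zeta\ra}\,\Theta_\eps(z,\zeta)\,dV(\zeta)\qquad(z\in\Omega).
\]
On the support of $\Theta_\eps$ we have $\delta(z)|\zeta|\le D(z,\zeta)\le C_1$. So for each $z$ the integral extends over a bounded set independent of $\eps$. The operator $\inv=\inv_0$ does not involve $\zeta'$.

\begin{Lem}\label{L:symb}
For $\zeta\in B_0$ the function $\Theta_\eps$ vanishes unless $z\in m_0+4c_0E_0$, and
\[
|\partial_\tau^\nu\Theta_\eps|\lesssim\kappa_0\qquad(|\nu|\le L).
\]
For $\eps=0$ the constant depends only on $n$. For $0<\eps\le1$ it may depend on $\Omega$ and $\zeta'$, but not on $\eps$ or $\zeta_0$.
\end{Lem}

\begin{proof}
The claim on the support follows from Lemma \ref{L:cell}. By the same lemma, $t$ and $\det T_0/\det T(\zeta)$ have bounded $\tau$-derivatives on the support.

Lemma \ref{L:cell} also shows that the real differential $P$ of $Z_t$, and each derivative of $P$ in $(t,\tau)$, maps $E_0^\circ$ into a bounded multiple of $E_0$. The matrix $J$ represents the conjugate-linear part $\eta\mapsto\frac12(P\eta+iP(i\eta))$. So $J$ and its derivatives map $E_0^\circ\cap iE_0^\circ$ into a bounded multiple of $E_0+iE_0$. These two bodies are comparable to hermitian ellipsoids that are polar to each other. In complex bases adapted to them, the entries of $J$ and their derivatives are bounded. Hence $\det J$ and its derivatives are
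\[
\lesssim\left(\frac{|E_0+iE_0|}{|E_0^\circ\cap iE_0^\circ|}\right)^{1/2}\approx|E_0+iE_0|\approx\kappa_0\det T_0 .
\]
This settles the case $\eps=0$.

Now let $\eps>0$ and put $y=\eps(1+|\zeta_0|)^2$. By Lemma \ref{L:ell}(e), the map $\eta\mapsto\eps\bar\eta$ sends $E_0^\circ$ into a bounded multiple of $yE_0$. So replacing $J$ by $\eps I+J$ costs a factor $(1+y)^n$. The $\tau$-derivatives of $\eps|\zeta-\zeta'|^2$ are $O(y)$. All powers of $1+y$ are absorbed by the Gaussian, which is $O(e^{-cy})$ on $B_0$ for some $c>0$.
\end{proof}

\begin{Prop}\label{P:inv}
Let $G\in\pw(\rho)$. Then $\int_\Omega|\inv G|^2w^{-1}dV\lesssim\|G\|_\rho^2$, and
\begin{equation}\label{E:inv}
G(\zeta')=\int_\Omega e^{\la z,\zeta'\ra}\,\inv G(z)\,dV(z)\qquad(\zeta'\in\C^n).
\end{equation}
\end{Prop}

\begin{proof}
{\em The estimate.} Let $f$ be bounded with compact support in $\Omega$, and put
\[
f^\sharp(\zeta)=\int_\Omega f(z)e^{-\la z,\zeta\ra}\Theta_\eps(z,\zeta)\,dV(z).
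\]
Then $\int f\,\inv_\eps G\,dV=\int f^\sharp G\,dV$. By duality it is enough to prove
\begin{equation}\label{E:sharp}
\int|f^\sharp|^2e^{2h}\rho^{-1}\,dV\lesssim\int_\Omega|f|^2w\,dV .
\end{equation}
Fix $\zeta_0$ and take $b=\psi_0\,e^{-(z-m_0)\cdot\zeta}\,\Theta_\eps$. By Lemma \ref{L:cell} we have $\psi_0|f^\sharp|e^h\lesssim|Uf|$. On the support of $b$ both $u$ and $(z-m_0)\cdot\zeta$ are bounded. So by Lemma \ref{L:symb}, Proposition \ref{P:local} applies with $\beta$ a multiple of $\kappa_0$ times the characteristic function of $m_0+4c_0E_0$. Using \eqref{E:loc1} and \eqref{E:w},
\[
\int\psi_0^2\,|f^\sharp|^2e^{2h}\rho^{-1}\,dV\lesssim\frac{\tilde w_0}{\kappa_0}\cdot\frac{\kappa_0^2}{\kappa_0}\int_{m_0+4c_0E_0}|f|^2\,dV\approx\int_{m_0+4c_0E_0}|f|^2w\,dV .
\]
If $z\in m_0+4c_0E_0$, then $|E_0|\approx v(z)$ and $D(z,\zeta_0)\le C_1$. By \eqref{E:polar}, the integral of $|E_0|$ over all such $\zeta_0$ is $\lesssim1$. So \eqref{E:avg} gives \eqref{E:sharp}.

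This proves the estimate for $\inv$. It also shows that for fixed $\zeta'$ the functions $\inv_\eps G$, $0<\eps\le1$, are bounded in $L^2(\Omega,w^{-1}dV)$.

{\em The formula.} Since $\rho$ is bounded below, the sub-mean value inequality shows that $G$ has exponential type. Fix $t$, $\zeta'$ and $\eps>0$. For $0\le\sigma\le1$ consider the graph
\[
z=\eps\,\bar{(\zeta-\zeta')}+\sigma Z_t(\zeta).
\]
The map $Z_t$ and its differential are bounded, because $\Omega$ is bounded. So the form $G(\zeta)e^{-\la z,\zeta-\zeta'\ra}dz\wedge d\zeta$ has Gaussian decay along these graphs, uniformly in $\sigma$. By Stokes' theorem its integral does not depend on $\sigma$. Comparing $\sigma=1$ with $\sigma=0$,
\begin{multline*}
\int G(\zeta)\,e^{-\la Z_t(\zeta),\zeta-\zeta'\ra-\eps|\zeta-\zeta'|^2}\det\big(\eps I+J(t,\zeta)\big)\,dV(\zeta)\\
=\eps^n\int G(\zeta)\,e^{-\eps|\zeta-\zeta'|^2}\,dV(\zeta)=\pi^nG(\zeta').
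\end{multline*}
Multiply by $\chi(t)$, integrate in $t$, and for fixed $\zeta$ substitute $z=Z_t(\zeta)$. The result is \eqref{E:inv} with $\inv_\eps$ in place of $\inv$.

As $\eps\to0$ we have $\inv_\eps G\to\inv G$ pointwise. By the uniform bound the convergence is also weak in $L^2(\Omega,w^{-1}dV)$. Since $e_{\zeta'}\in L^2(\Omega,w\,dV)$, \eqref{E:inv} follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:all} and \ref{T:ft}(a)]
By Proposition \ref{P:upper} the Laplace transform is a bounded injection into $\pw(\rho)$. Given $G\in\pw(\rho)$, put $\ell(f)=\int_\Omega f\,\inv G\,dV$. By Proposition \ref{P:inv} we have $\hat\ell=G$ and $\|\ell\|\lesssim\|G\|_\rho$. For $w=v^s$ the constants in both estimates depend only on $n$ and $s$.
\end{proof}

\begin{Remark}
Proposition \ref{P:inv} uses neither $s\ge1$ nor engulfing. So on every bounded convex domain, each $G\in\pw(\kappa)$ is the Laplace transform of a functional on the unweighted space $A^2(\Omega)$, of norm $\lesssim\|G\|_\kappa$.
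\end{Remark}

\section{Hardy spaces and the dual domain}\label{S:dual}

In this section we translate $\Omega$ so that $0\in\Omega$.

\begin{proof}[Proof of Theorem \ref{T:ft}(b)]
All constants here may depend on $\Omega$. Let $\rad=1+\sum z_j\,\partial/\partial z_j$. For polynomials $f$ we have
\begin{equation}\label{E:lp}
\|f\|_{\hs(\Omega)}\approx\|\rad f\|_{A^2(\Omega,\delta)}.
\end{equation}
To see this, fix a unit vector $\theta$. The function $\phi(\lam)=\lam f(\lam\theta)$ vanishes at $0$ and has $\phi'(\lam)=\rad f(\lam\theta)$. The planar domains $\Omega^\theta=\{\lam\st\lam\theta\in\Omega\}$ are uniformly $C^2$, so Green's formula gives
\[
\int_{\partial\Omega^\theta}|\phi|^2\,|d\lam|\approx\int_{\Omega^\theta}|\phi'(\lam)|^2\,\delta(\lam\theta)\,dV(\lam).
\]
By the maximum principle we may insert the factor $|\lam|^{2n-2}$ on the right. Integration over $\theta$ gives \eqref{E:lp}.

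The operator $\rad$ is bijective on polynomials, so it extends to an isomorphism from $\hs(\Omega)$ onto $A^2(\Omega,\delta)$. The functionals on $\hs(\Omega)$ are therefore the $\ell\circ\rad$ with $\ell$ a functional on $A^2(\Omega,\delta)$. The Laplace transform of $\ell\circ\rad$ is $\rad\hat\ell$, with $\rad$ now acting in $\zeta$. By part (a) it remains to show that $\rad$ is an isomorphism from $\pw(\rho_1)$ onto $\pw(\rho_{-1})$.

Each cell contains a concentric ball of fixed radius, on which $e^{-2h}\rho_{\pm1}$ varies by a bounded factor. So $\rad$ is bounded, by Cauchy's estimates.

Conversely, each entire $G$ equals $\rad G_1$ for a unique entire $G_1$, and $rG_1(r\theta)=\int_0^rG(r'\theta)\,dr'$. Put $\omega(r)=\kappa(r\theta)(1+r)^{2n-2}$. By \eqref{E:homo} we have $\omega(r)\lesssim(1+r-r')^{4n}\omega(r')$ for $0\le r'\le r$. Since $h(\theta)$ is bounded below by a positive constant, Young's inequality gives
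\[
\int_0^\infty|rG_1(r\theta)|^2e^{-2rh(\theta)}\omega(r)\,dr\lesssim\int_0^\infty|G(r\theta)|^2e^{-2rh(\theta)}\omega(r)\,dr .
\]
Integrate over $\theta$, and use the maximum principle on the unit ball. This yields $\|G_1\|_{\rho_1}\lesssim\|G\|_{\rho_{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fan}]
We pass between the two transforms by the Borel transform on lines through the origin, as in [Lin]. Let $F$ be a holomorphic section of $\mathscr O(-k)$ over $\Omega^*$. Expand $F(1,\zeta)=\sum F_j(\zeta)$ in homogeneous polynomials near $\zeta=0$, and define the entire function
\[
G=\sum_j\frac{(k-1)!}{(k+j-1)!}\,F_j .
\]
If $F=\fan\ell$ then $G=\hat\ell$. For fixed $\zeta$, the function $F(\cdot,\zeta)$ is holomorphic off the compact convex set $\{\la z,\zeta\ra\st z\in\bar\Omega\}$. By P\'olya's theorem on the Borel transform,
\[
F(\lam,\zeta)=\frac1{(k-1)!}\int_0^\infty t^{k-1}e^{-t\lam}\,G(t\zeta)\,dt\qquad(\Re\lam>h(\zeta)).
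\]
In particular $G$ determines $F$. Plancherel's theorem in $\Im\lam$ and the substitution $\zeta\mapsto\zeta/t$ give
\[
\|F\|_*^2=\frac{2\pi}{(k-1)!^2}\int|G(\zeta)|^2e^{-2h(\zeta)}\int_0^\infty t^{2k-2n-2}e^{-2t}\rho(\zeta/t)\,dt\,dV(\zeta).
\]
By \eqref{E:homo}, the ratio $\rho(\zeta/t)/\rho(\zeta)$ is bounded below for $1\le t\le2$ and grows at most polynomially as $t\to\infty$. For $t\le1$ it is at most $t^{-2n(1+s)}$, $t^{-2n-\alpha}$ and $t^{-2n}$ in the three cases. By our choice of $k$ the inner integral is therefore $\approx\rho(\zeta)$. So $\|F\|_*\approx\|G\|_\rho$, whether or not these norms are finite. The result now follows from Theorems \ref{T:all} and \ref{T:ft}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:frame}]
Apply Theorem \ref{T:all} or \ref{T:ft} to the functional $(\,\cdot\,,f)$ for $f\in\X$. This gives $\|f\|^2\approx\int|(e_\zeta,f)|^2e^{-2h}\rho\,dV$. So the unit vectors $e_\zeta/\|e_\zeta\|$ form a continuous frame for the measure $\|e_\zeta\|^2e^{-2h}\rho\,dV$. By the theorem of Freeman and Speegle [FrSp], every bounded continuous frame can be sampled to give a frame.
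\end{proof}

\section{The counterexample}\label{S:ex}

\begin{proof}[Proof of Theorem \ref{T:no}]
We test on point evaluations. For $y\in\R^n$ with $|y|<t\le\frac12$, put
\[
p=(0,\dots,0,t)+iy\in\Omega,\qquad d=t-|y|.
\]
Let $\ell_p$ be evaluation at $p$. We first estimate $v(p)$ and $\|\ell_p\|$.

A vector $a+ib$ lies in $M_p$ exactly when $\sum_{j<n}|a_j|+|y\pm b|<t\pm a_n$ for both signs. Integrating first in $a$,
\[
v(p)\approx\int_{\R^n}\big(2t-|y+b|-|y-b|\big)_+^n\,db .
\]
The concave function in parentheses has maximum $2d$. It is positive on an ellipsoid with one semi-axis $t$ and $n-1$ semi-axes $(t^2-|y|^2)^{1/2}$. Hence
\begin{equation}\label{E:vp}
v(p)\approx d^{2n}(t/d)^{(n+1)/2}.
\end{equation}

The domain contains a ball of radius $\approx d$ about $p$. By concavity of $v^{1/2n}$ we have $v\approx v(p)$ on the ball of half that radius, and $v(z)\lesssim v(p)(1+|z-p|/d)^{2n}$ on $\Omega$. The sub-mean value inequality gives $\|\ell_p\|^2\lesssim d^{-2n}v(p)^{-s}$.

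For the reverse bound write $y=|y|\theta$ with $\theta$ a real unit vector. Put $L_n(z)=z_n+i\la z,\theta\ra$ and $L_j(z)=L_n(z)-z_j$ for $j<n$. These linear forms have bounded coefficients, and their determinant has modulus $|1+i\theta_n|\ge1$. They satisfy $\Re L_j>0$ on $\Omega$ and $\Re L_j(p)=d$. So
\[
f(z)=\prod_{j=1}^n\big(2+L_j(z-p)/d\big)^{-N}
\]
is holomorphic in $\Omega$, with $f(p)\approx1$ and $|f(z)|\lesssim(1+|z-p|/d)^{-N}$. For large $N$ we get $\|f\|^2\lesssim d^{2n}v(p)^s$. Together with \eqref{E:vp} this shows that
\[
\|\ell_p\|^2\approx d^{-\beta}t^{-\gamma},\qquad\gamma=\tfrac12s(n+1),\quad\beta=2n(1+s)-\gamma>0 .
\]

Suppose now that $\mu$ exists, and let constants depend on it. Write $\zeta=\xi+i\eta$, so that $|\hat\ell_p(\zeta)|^2=e^{2t\xi_n-2\la y,\eta\ra}$. The average of this function over the sphere $|y|=r$ is comparable to
\[
H_{t,r}(\zeta)=e^{2t\xi_n+2r|\eta|}\,(1+r|\eta|)^{-(n-1)/2}.
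\]
Therefore
\begin{equation}\label{E:H}
\int H_{t,r}\,d\mu\approx(t-r)^{-\beta}t^{-\gamma}\qquad(0\le r<t\le\tfrac12).
\end{equation}

Fix $r=\frac18$ and a small $\eps>0$, and let $d<\eps r$. Where $|\eta|\le\eps/d$ we have $H_{r+d,r}\le e^2H_{r+d,\,r-d/\eps}$. By \eqref{E:H} this region contributes $\lesssim\eps^\beta d^{-\beta}$ to $\int H_{r+d,r}\,d\mu\approx d^{-\beta}$. We fix $\eps$ so small that the region $|\eta|>\eps/d$ contributes at least half of the integral. In that region
\[
H_{r+d,r}\lesssim d^{(n-1)/4}\,\big(H_{d,0}\,H_{2r+d,2r}\big)^{1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{E:H} now give
\[
d^{-\beta}\lesssim d^{(n-1)/4}\,\big(d^{-\beta-\gamma}\,d^{-\beta}\big)^{1/2}.
\]
Letting $d\to0$ we find $\gamma\ge(n-1)/2$, that is, $s\ge\frac{n-1}{n+1}$. This contradicts the hypothesis.

A frame of multiples of exponentials in $A^2(\Omega)$ would provide a discrete measure $\mu$ for $s=0$, so there is none.
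\end{proof}

Our results leave two points undecided.

\begin{Q}
Does Theorem \ref{T:all} hold for $\frac{n-1}{n+1}<s<1$? For exactly which convex domains is $\pw(\kappa)$ the space of Laplace transforms of the functionals on $A^2(\Omega)$?
\end{Q}

\end{document}
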